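# Inverting the Holomorphic Anomaly

Claude

*Autonomous unpublished manuscript*

**Abstract.** The holomorphic anomaly equation builds the genus $g$ amplitude of a Calabi–Yau threefold out of the lower ones. It is shown that this recursion can be run backwards. If the moduli space is not locally symmetric, a single $F_g$ with $g\ge1$, known along one general holomorphic arc, determines the Hodge numbers and the rational variation of Hodge structure. When the holomorphic ambiguities are rational it also determines every amplitude of lower genus. For threefolds obeying higher genus mirror symmetry, it follows that the Gromov–Witten invariants of any one genus $g\geq 2$ determine those of all lower genera.

---

A transform is only half understood until one knows how much it forgets. String theory attaches to a target space a sequence of partition functions, and one may ask how much of the target they remember. In his review [1], Vafa called two targets equivalent when $F_g(M)=\lambda^{g-1}F_g(M')$ for all $g$, and conjectured that the correlation functions must then agree too. That review leads up to the anomaly equation of [2], which computes the topological $F_g$ from data of lower genus. In this paper I will show that the equation can be inverted. For the topological string, one value of $g$ is already enough to recover the tree level correlation functions.

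The forward direction has been carried a long way since [1]. The polynomial structure of the amplitudes and their boundary behavior give the quintic up to genus 51 [3], and wall-crossing supplies data for going further [4]. For the Gromov–Witten invariants of the quintic, the Feynman rules of [2] and the conifold gap are now theorems [5,6].

Reconstruction has been studied for conformal field theories, where it is a conjecture of Friedan and Shenker [7], recently established for unitary theories by McNamara and Wang [8]. There one is given the partition functions of all genera, as functions of the moduli of the Riemann surface. In the topological string those moduli have been integrated out, and only the dependence on the target is left. We shall need one complex parameter of that dependence, at one genus. I know of no earlier result recovering genus zero from such data.

Let us first fix the setting. A Calabi–Yau threefold $M$ will be smooth and projective, with trivial canonical bundle, $b_1=0$ and $h=h^{2,1}\ge1$. Its moduli space $\mathcal M$ will mean the smooth connected quasi-projective base of an algebraic family containing $M$ whose Kodaira–Spencer map is everywhere an isomorphism. Over a small ball in $\mathcal M$ we identify all the third cohomologies with one symplectic space $V=H^3(M,\mathbb C)$. The nonzero holomorphic three-forms $\Omega$ sweep out a cone $\mathcal C\subset V$, whose tangent space is the Lagrangian subspace $\Lambda=H^{3,0}\oplus H^{2,1}$.

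We write $e^{-K}=i\int\Omega\wedge\bar\Omega$. The Weil–Petersson metric is $G_{i\bar j}=\partial_i\partial_{\bar j}K$, and $C_{ijk}$ is the Yukawa coupling. The amplitudes are smooth functions on $\mathcal C$ with $F_g(y\Omega)=y^{2-2g}F_g(\Omega)$. For $g\ge2$ they satisfy

$$\partial_{\bar i}F_g=\frac12\,\bar C_{\bar i}^{\,jk}\Big(D_jD_kF_{g-1}+\sum_{r=1}^{g-1}D_jF_r\,D_kF_{g-r}\Big),\tag{1}$$

where $\bar C_{\bar i}^{\,jk}=e^{2K}G^{j\bar j}G^{k\bar k}\bar C_{\bar i\bar j\bar k}$. The integrated genus one anomaly is

$$F_1=\frac12\log\frac{e^{(h+1+2b)K}\,|f|^2}{\det G},\qquad b=1+\frac{\chi(M)}{24},\tag{2}$$

with $f$ holomorphic and nowhere zero. The analytic torsion $F_1=-\frac12\log\tau_{BCOV}$ has this form [9]. Any solution of (1) and (2) is allowed below. I call a solution *algebraic* if its holomorphic ambiguities are rational on $\mathcal M$, in a sense to be made precise once the solutions have been written down.

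Let $\mathbb K$ be the field generated by the rational functions on $\mathcal M$ and the periods of the algebraic de Rham classes of degree three. An *arc* is a holomorphic map $x\mapsto\Omega(x)$ from a disc to $\mathcal C$. It is *general* if every polynomial in these generators that vanishes on the arc vanishes identically.

For $h=1$ every arc which moves in $\mathcal M$ is general. For any $h$, general arcs exist in every ball. Indeed, finitely many linearly independent holomorphic functions stay independent on an open dense set of arcs, as their Wronskian shows, and Baire's theorem applies.

Here is the main result. Primes refer to a second threefold $M'$.

**Theorem 1.** *Suppose that the Weil–Petersson metrics of $M$ and $M'$ are not locally symmetric. Let $F_1,\dots,F_g$ and $F'_1,\dots,F'_g$ solve (1) and (2) near general arcs $\Omega(x)$ and $\Omega'(x)$. Suppose that for this one value $g\ge1$,*

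$$F_g(\Omega(x))=F_g'(\Omega'(x))\quad\text{for all }x.$$

*Then the following hold, after shrinking the disc.*

*(a) $M$ and $M'$ have the same Hodge numbers.*

*(b) There is a symplectic isomorphism $L:V\to V'$, a real multiple of a rational one, which carries $\mathcal C$ to $\mathcal C'$ and the line through $\Omega(x)$ to the line through $\Omega'(x)$. It is an isomorphism of variations of Hodge structure over an algebraic correspondence between $\mathcal M$ and $\mathcal M'$. In particular it identifies the metrics and the Yukawa couplings in all $h$ directions.*

*(c) If $g\ge2$, then $\Omega'(x)=\zeta L\Omega(x)$ for a constant $\zeta$ with $\zeta^{2g-2}=1$. If in addition the solutions are algebraic, then on a full neighborhood of the arc $F_r'\circ L=F_r$ for $2\le r\le g$, and $F_1'\circ L-F_1$ is constant.*

The constant $\lambda$ of [1] thus reappears as $\zeta^2$. For $g=1$ the theorem is a statement about analytic torsion alone: the BCOV invariant along one general arc determines both Hodge numbers and the rational Hodge structure on $H^3$.

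The mechanism can already be seen on the elliptic curve, where

$$\partial_\tau F_1=-\frac1{2(\tau-\bar\tau)}-\partial_\tau\log\eta(\tau).$$

If we treat $\bar\tau$ as an independent variable, this has a pole whose position is the period $\tau$. No holomorphic ambiguity can move the pole or cancel it. For a threefold we shall find a pole along $\det(\bar\tau-\tau)=0$, where $\tau$ is now a period matrix. Two threefolds with the same $F_g$ therefore share many relations among their periods, and a transcendence theorem will show that so many relations must come from an isomorphism.

The separation of $x$ from $\bar x$ goes back to Calabi, and is familiar from the rigidity of holomorphic isometries [10].

We begin by solving (1). Choose a real symplectic basis of $V$ in which the first $h+1$ periods $X^I$ of $\Omega$ are coordinates on $\mathcal C$. The remaining periods are $\partial_I\mathcal F_0$, with $\mathcal F_0$ homogeneous of degree two. Put

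$$\tau_{IJ}=\partial_I\partial_J\mathcal F_0,\qquad C_{IJK}=\partial_I\partial_J\partial_K\mathcal F_0 .$$

Then $C_{IJK}X^K=0$, and this tensor is the Yukawa coupling, whose sign it fixes. Given further holomorphic functions $\mathcal F_1,\mathcal F_2,\dots$ and a symmetric matrix $S$, define for $g\geq 2$

$$\hat F_g(X,S)=\sum_\Gamma\frac{\Gamma(X,S)}{|{\rm Aut}\,\Gamma|}.\tag{3}$$

The sum is over connected stable graphs of genus $g$ without legs. A vertex of genus $r$ and valence $n$ carries the tensor $\partial^n\mathcal F_r$, and each edge contracts two indices with $S$.

**(A)** *Every solution of (1) and (2) is locally given by*

$$F_1=\tfrac12\log|\det S|+bK+\mathcal F_1+\overline{\mathcal F_1},\qquad F_g=\hat F_g(X,S),\qquad S=(\bar\tau-\tau)^{-1},\tag{4}$$

*where $X^I\partial_I\mathcal F_1=b$, and $\mathcal F_r$ is homogeneous of degree $2-2r$ for $r\ge2$.*

This is the Feynman rule of [2] in the homogeneous form of [11]. The following derivation is the same in substance as that of [12], and is included to fix conventions.

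Write the points of $\mathcal C$ as $y\,\Omega(z)$, and put $E=y\partial_y$ and $e_j=\partial_j+(\partial_jK)E$. Then $e_jK=0$. On the amplitudes, $D_j=e_j$ and $D_jD_k=e_je_k-\Gamma_{jk}^le_l$, with $\Gamma^l_{jk}$ the Christoffel symbols of $G$. The matrix $Q=\bar\tau-\tau$ is the complex Hessian of $ie^{-K}$, so

$$Q(E,\bar E)=ie^{-K},\qquad Q(e_j,\bar E)=0,\qquad Q(e_j,\bar e_k)=-ie^{-K}G_{j\bar k}.\tag{5}$$

Taking the determinant turns (2) into the first formula of (4). For $S=Q^{-1}$ we also have $\bar ES=0$ and

$$\bar e_iS=\bar C_{\bar i}^{\,jk}\,e_j\otimes e_k,\qquad D_jD_k=e_j^Ie_k^J\big(\partial_I\partial_J+C_{IJK}S^{KL}\partial_L\big).\tag{6}$$

The first identity is $\bar\partial S=-S\bar CS$ combined with (5). The second follows by applying $e_j$ to the pairings of $e_k$ with the antiholomorphic fields $\bar E$ and $\partial_{\bar m}$, using $\partial_IQ=-C_I$.

Now let $S$ be free, and let $\langle\cdot\rangle$ be the formal Gaussian average with $\langle\xi^I\xi^J\rangle=\hbar S^{IJ}$. Let $W$ be the part of order at least three in the Taylor series of $\mathcal F_0(X+\xi)$, and put

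$$U=\exp\Big(\frac W\hbar+\sum_{r\ge1}\hbar^{r-1}\mathcal F_r(X+\xi)\Big).$$

By Wick's theorem,

$$\mathcal A=\langle U\rangle=\exp\Big(\mathcal F_1+\sum_{g\ge2}\hbar^{g-1}\hat F_g\Big).$$

We have $\partial_{\xi^I}U=(\partial_I+\frac1{2\hbar}C_{IJK}\xi^J\xi^K)U$. Gaussian integration by parts gives $\langle\partial_{\xi^I}U\rangle=\nabla_I\mathcal A$, where

$$\nabla_I=\partial_I+(SC_IS)\cdot\partial_S+\tfrac12{\rm tr}(C_IS).$$

Differentiating $U$ once more, we get for any symmetric matrix $T$

$$T\cdot\partial_S\mathcal A=\frac\hbar2T^{IJ}\langle\partial_{\xi^I}\partial_{\xi^J}U\rangle=\frac\hbar2T^{IJ}\big(\nabla_I\nabla_J+C_{IJK}S^{KL}\nabla_L\big)\mathcal A.\tag{7}$$

On substituting $S=Q^{-1}$, the operator $\nabla_I$ becomes $(\det S)^{-1/2}\circ\partial_I\circ(\det S)^{1/2}$. The series $Z=\exp(F_1+\sum_{g\geq2}\hbar^{g-1}\hat F_g)$ differs from $(\det S)^{1/2}\mathcal A$ by a constant times $e^{bK+\overline{\mathcal F_1}}$, and this factor is killed by every $e_j$. So (6) and (7), with $T=\bar e_iS$, give

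$$\bar e_i\log\mathcal A=\frac\hbar2\,\bar C_{\bar i}^{\,jk}\,Z^{-1}D_jD_kZ .$$

The coefficient of $\hbar^{g-1}$ is (1). Since $\mathcal F_g$ enters $\hat F_g$ additively, induction on $g$ shows that every solution arises in this way. This proves (A).

We need only the highest powers of $S$ in (3). A graph whose vertices have genera $r_a$ and valences $n_a$ has

$$3g-3-\sum_a(3r_a-3+n_a)$$

edges. Hence $\hat F_g$ has degree at most $3g-3$ in $S$, and the terms of that degree come from the graphs with only trivalent vertices of genus zero. At a matrix $S=vv^T$ of rank one, these terms add up to

$$\kappa_g\,C(v,v,v)^{2g-2},\qquad\kappa_g>0.\tag{8}$$

Here $\kappa_g$ is the number of such graphs weighted by $1/|{\rm Aut}\,\Gamma|$, for instance $\kappa_2=5/24$. The same count lets us descend in the genus.

**(B)** *Consider two solutions with the same $\mathcal F_0$ and with $C\not\equiv0$, the constants $b$ and $b'$ being allowed to differ. Let $g\ge2$. If $\hat F_g=\hat F_g'$ as polynomials in $S$ at one point where $C\ne0$, then $b=b'$. If this holds on an open set, then $d\mathcal F_1=d\mathcal F_1'$, and $\mathcal F_r=\mathcal F_r'$ for $2\le r\le g$.*

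To see this, suppose that $1\le r<g$ and that the vertices of genus less than $r$ agree. Only graphs with a vertex of genus at least $r$ then contribute to $\hat F_g-\hat F_g'$. Among them, those with the most edges have one vertex of genus $r$ and valence one, and $2g-2r-1$ trivalent vertices of genus zero. Such graphs exist because $g-r\geq1$. At $S=vv^T$ they contribute

$$\kappa_{g,r}\;\partial_v(\mathcal F_r-\mathcal F_r')\;C(v,v,v)^{2g-2r-1},\qquad\kappa_{g,r}>0 .$$

This must vanish for all $v$, so $d\mathcal F_r=d\mathcal F_r'$ at the point in question.

For $r=1$, contraction with $E$ gives $b=b'$. For $r\ge2$, it gives $\mathcal F_r=\mathcal F_r'$. On an open set we can therefore proceed by induction up to $r=g-1$. The difference $\hat F_g-\hat F_g'$ is then just $\mathcal F_g-\mathcal F_g'$, which proves (B).

The hypothesis on the metric will enter only through the following fact. The division of special geometries into symmetric and generic ones has been emphasized by Cecotti [13]. Here is a short proof of the form we need.

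**(C)** *If the Weil–Petersson metric is not locally symmetric, the monodromy group is Zariski dense in $Sp(V)$.*

Let $\mathbf G$ be the identity component of the Zariski closure of the monodromy. By the theorems of Deligne, Schmid and André [14], $\mathbf G$ is semisimple, and its Lie algebra $\mathfrak g=\oplus\,\mathfrak g^p$ is a real sub-Hodge structure of $\mathfrak{sp}(V)={\rm Sym}^2V$. Here $\mathfrak g^p$ raises the first Hodge index by $p$. Moreover the period map stays in one orbit of $\mathbf G(\mathbb R)$. Since the Kodaira–Spencer map is onto, $\mathfrak g^{-1}\Omega=H^{2,1}$. By conjugation, $\mathfrak g^1\bar\Omega=H^{1,2}$.

Suppose first that $\mathfrak g^2=\mathfrak g^3=0$. Then the orbit is Hermitian symmetric, and its tangent space $\mathfrak g^{-1}$ is abelian. An element of $\mathfrak g^{-1}$ which kills $\Omega$ kills $H^{2,1}$ by commutativity and $H^{1,2}$ by duality, so it is zero. The orbit therefore has dimension $h$, and the period map is locally onto it. The Weil–Petersson metric is invariant under $\mathbf G(\mathbb R)$, so it is locally symmetric.

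Otherwise $\mathfrak g$ contains $\Omega^2$, or a nonzero product $\Omega w$ with $w\in H^{2,1}$. In the second case some $\xi\in\mathfrak g^1$ has $\xi w\ne0$, because $\mathfrak g^1\bar\Omega=H^{1,2}$. Then $[\xi,\Omega w]$ is a nonzero multiple of $\Omega^2$. So in both cases $\mathfrak g$ contains $\Omega^2$ and $\bar\Omega^2$, and hence their bracket, a nonzero multiple of $\Omega\bar\Omega$.

Next, $[\mathfrak g^{-1},\Omega^2]=\Omega H^{2,1}$, and bracketing with $\bar\Omega^2$ gives $\bar\Omega H^{2,1}$. Together with the conjugates, we have $\Omega w$ and $\bar\Omega w$ for all $w\in H^{2,1}\oplus H^{1,2}$. Finally $[\Omega w_1,\bar\Omega w_2]$ is a nonzero multiple of $w_1w_2$ modulo $\Omega\bar\Omega$. Thus $\mathfrak g=\mathfrak{sp}(V)$, which proves (C).

From now on we assume the conclusion of (C) for both threefolds. Let $\mathcal B$ be the algebraic bundle over $\mathcal M$ of symplectic isomorphisms from the de Rham cohomology of the fiber to $V$. The periods define a local flat section of $\mathcal B$. Its Zariski closure is invariant under monodromy, so it is all of $\mathcal B$. Hence

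$$\mathbb K=\mathbb C(\mathcal B),\qquad{\rm trdeg}\,\mathbb K=h+\dim Sp(V).$$

In particular $\mathcal C$ is Zariski dense in $V$. The entries $\tau_{IJ}$ with $I\le J$, together with the ratios $X^i/X^0$, are algebraically independent, because they are coordinates on the homogeneous variety of flags $\mathbb C\Omega\subset\Lambda$. Since $\tau$ is not constant, $C\not\equiv0$.

We can now say what an algebraic solution is. In our basis $\Lambda=\{(v,\tau v)\}$, and every Lagrangian complement of $\Lambda$ has the form $P=\{(Sv,\,v+\tau Sv)\}$ for a unique symmetric $S$. The value of $S$ in (4) corresponds to $P=\bar\Lambda$. So $\hat F_g$ is a function $\hat F_g(\Omega,P)$, and so is the one-form

$$\alpha_I=\partial_I\mathcal F_1+\tfrac12{\rm tr}(C_IS),$$

which reduces to $\partial_I(F_1-bK)$ at $P=\bar\Lambda$.

These functions do not depend on the basis. Indeed, continuing $F_g$ and $\partial(F_1-bK)$ analytically in the antiholomorphic variables gives their values at $P=\bar\Lambda(\Omega_1)$ for all nearby $\Omega_1$, and these $P$ are Zariski dense.

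A solution is *algebraic* if $\alpha$ and the $\hat F_r$ are rational on the variety of triples $(z,\Omega,P)$, with $z\in\mathcal M$ and with $\Omega,P$ taken in the de Rham cohomology at $z$. This is the invariant form of the usual ansatz of rational holomorphic ambiguities [2,3].

The transcendence theorem we need is the Ax–Schanuel theorem of Blázquez-Sanz, Casale, Freitag and Nagloo, and of Bakker and Tsimerman [15], in the following form.

> Let a smooth algebraic variety carry a polarized integral variation of Hodge structure. Let $\mathcal Z$ be a small connected complex submanifold of dimension $d$. Let $\mathcal Y$ be its Zariski closure, and $\mathbf G_{\mathcal Y}$ the connected algebraic monodromy group on the smooth part of $\mathcal Y$. Then the rational functions and the periods, restricted to $\mathcal Z$, generate a field of transcendence degree at least $d+\dim\mathbf G_{\mathcal Y}$.

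Combining this with Goursat's lemma, as is done in [15] for products of uniformizations, gives a criterion for isomorphism.

**(D)** *Let $\mathcal Z\subset\mathcal M\times\mathcal M'$ have dimension $d$ and be general in each factor, so that $\mathbb K$ and $\mathbb K'$ become fields of meromorphic functions on $\mathcal Z$. Suppose that $\mathbb K$ contains more than $h+h'-d$ algebraically independent elements which are algebraic over $\mathbb K'$. Then $h=h'$, and after shrinking $\mathcal Z$ there is a map $L$ as in Theorem 1(b), over a correspondence containing $\mathcal Z$.*

Indeed, the hypothesis gives

$${\rm trdeg}\,\mathbb K\mathbb K'<d+\dim Sp(V)+\dim Sp(V').$$

Applying the Ax–Schanuel theorem to $V\oplus V'$, we find that $\mathbf G_{\mathcal Y}$ is a proper subgroup of $Sp(V)\times Sp(V')$. It maps onto each factor, because $\mathcal Y$ dominates $\mathcal M$ and $\mathcal M'$. Both Lie algebras are simple, so the Lie algebra of $\mathbf G_{\mathcal Y}$ is the graph of an isomorphism between them. Hence $h=h'$. As $\mathfrak{sp}(V)$ has no outer automorphisms, $V$ and $V'$ are isomorphic irreducible representations of $\mathbf G_{\mathcal Y}$.

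Replace $\mathcal Y$ by a finite étale cover of its smooth part. The monodromy invariants in ${\rm Hom}(V,V')$ then form a line, spanned by a rational isomorphism $L_0$. By the theorem of the fixed part [14], this line is a sub-Hodge structure of weight zero. So $L_0$ respects the Hodge decompositions at every point of $\mathcal Y$.

By Schur's lemma, $L_0$ multiplies the symplectic form by a constant, which is positive by the Hodge–Riemann relations. A real multiple $L$ of $L_0$ is therefore symplectic.

Finally, the period maps of $\mathcal M$ and $\mathcal M'$ are immersions, and they agree on $\mathcal Y$. A tangent vector to $\mathcal Y$ killed by one projection is thus killed by the other, and is zero. Both projections are dominant, so both are local isomorphisms, and $L$ carries $\mathcal C$ to $\mathcal C'$. This proves (D).

We come to the central step, which is to read the period matrix off the pole.

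**(E)** *Under the hypotheses of Theorem 1, each function $\tau_{IJ}(x)$ is algebraic over $\mathbb K'$.*

Shrink the disc so that (A) applies along both arcs and $X^0,X'^0$ do not vanish. Replace $\bar x$ by an independent variable $u$. Put $s^I=X^I/X^0$, and let $\sigma(u)$ and $w(u)$ denote the continuations of $\bar\tau$ and $\bar s$. Define

$$\Delta=\det\big(\sigma(u)-\tau(x)\big),\qquad\Pi=w(u)^T\big(\sigma(u)-\tau(x)\big)\,s(x).$$

At $u=\bar x$ we have $e^{-K}=-i|X^0|^2\,\Pi$.

Let $\mathsf F(x,u)$ be the continuation of $F_g$ if $g\ge2$, and of $\partial_xF_1$ if $g=1$. By (4), in these two cases respectively,

$$\mathsf F=\hat F_g\big(X(x),(\sigma-\tau)^{-1}\big),\qquad\qquad\mathsf F=-\frac{\partial_x\Delta}{2\Delta}-b\,\frac{\partial_x\Pi}\Pi+\phi(x),\tag{9}$$

with $\phi$ holomorphic. The hypothesis says that $\mathsf F=\mathsf F'$ at $u=\bar x$, and hence identically.

Let $k_1$ and $k_2$ be the fields of meromorphic functions of $x$ and of $u$. Their tensor product over $\mathbb C$ embeds in the meromorphic functions of $(x,u)$. The arc is general, so the $\sigma_{IJ}$ with $I\le J$ and $w^1,\dots,w^h$ are algebraically independent over $\mathbb C$, and therefore over $k_1$. Thus $\mathsf F$ is a rational function in $k_1(\sigma,w)$. The polynomial $\Delta$ is irreducible in $k_1[\sigma,w]$, being the determinant of a generic symmetric matrix.

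We first check that $\mathsf F$ has a pole along $\Delta=0$. Since $\tau(x)$ is not constant, $C$ is not identically zero on the arc.

For $g\ge2$, consider the polynomial $\Delta^{3g-3}\mathsf F$. Modulo $\Delta$, it is the top degree part of $\hat F_g$ evaluated on the adjugate of $\sigma-\tau$. When $\sigma-\tau$ has corank one and kernel spanned by $v$, its adjugate is a nonzero multiple of $vv^T$. By (8) the result is nonzero for a general $v$. The pole therefore has order exactly $3g-3$.

For $g=1$, the polynomials $\partial_x\Delta$ and $\Pi$ are nonzero and have lower degree in $\sigma$ than $\Delta$. So (9) has a simple pole along $\Delta=0$.

Now suppose that some $\tau_{IJ}$ is transcendental over $\mathbb K'$. Then there is a derivation $\delta$ of the abstract field $k_1$ which vanishes on $\mathbb K'$ and has $\delta\tau\ne0$. Extend it $k_2$-linearly to $k_1\otimes k_2$, and then to the field of fractions. The polynomial

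$$\delta\Delta=-{\rm tr}\big({\rm adj}(\sigma-\tau)\,\delta\tau\big)$$

is nonzero, since the cofactors of a generic symmetric matrix are linearly independent. It has lower degree than $\Delta$, so it is not divisible by $\Delta$. Each application of $\delta$ thus raises the order of a pole along $\Delta$ by exactly one. Consequently the poles of $\delta^n\mathsf F$ along $\Delta$ have unbounded order.

On the other hand, let $D'$ be $\Delta'^{\,3g-3}$ if $g\ge2$, and $\Delta'\Pi'$ if $g=1$. Then $D'\neq0$, and $D'\mathsf F=D'\mathsf F'$ lies in $k_1\otimes k_2$. Also $\delta D'=0$, because $\tau'$ and $s'$ have entries in $\mathbb K'$. Hence

$$D'\,\delta^n\mathsf F\in k_1\otimes k_2\qquad\text{for all }n.$$

Put $R=k_1\otimes\mathbb C(\sigma,w)$. Choose a $\mathbb C(\sigma,w)$-linear map $\ell:k_2\to\mathbb C(\sigma,w)$ such that $\rho=(1\otimes\ell)D'$ is nonzero. The map $1\otimes\ell$ is $R$-linear, and $\delta^n\mathsf F$ is a quotient of elements of $R$. Clearing the denominator and applying $1\otimes\ell$, we get

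$$\rho\,\delta^n\mathsf F\in R\qquad\text{for all }n.$$

But elements of $R$ have no pole along $\Delta$. Their denominators can be taken in $\mathbb C[\sigma,w]$, so they are killed by $\delta$, whereas $\delta$ kills no nonzero multiple of $\Delta$. The poles of $\delta^n\mathsf F$ are thus bounded by the order of vanishing of the fixed element $\rho$. This contradiction proves (E).

Theorem 1 now follows quickly. By symmetry we may assume $h\ge h'$. By (E), the field $\mathbb K$ contains $(h+1)(h+2)/2$ algebraically independent elements which are algebraic over $\mathbb K'$. Since

$$\frac{(h+1)(h+2)}2\ge2h>h+h'-1,$$

(D) applies with $d=1$. This gives $h=h'$ and part (b).

Use $L$ to identify the two cones. We then have two solutions on one special geometry, with constants $b$ and $b'$, and $\Omega'(x)=\zeta(x)\Omega(x)$ for a holomorphic function $\zeta$.

If $g=1$, then (2) gives $\partial\bar\partial(F_1-F_1')=(b-b')G$. The left side vanishes along the arc and $G$ does not, so $b=b'$.

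If $g\ge2$, the independence of the $\sigma_{IJ}(u)$ turns $\mathsf F=\mathsf F'$ into the identity of polynomials

$$\hat F_g(X(x),S)=\zeta(x)^{2-2g}\,\hat F_g'(X(x),S).$$

The top degree terms of $\hat F_g$ and $\hat F'_g$ coincide, and they are nonzero for general $x$ by (8). So $\zeta^{2g-2}=1$ and $\zeta$ is constant. Then (B) gives $b=b'$. In all cases $\chi(M)=\chi(M')$, which together with $h=h'$ proves (a).

Suppose finally that $g\geq2$ and the solutions are algebraic. The flat map $L$ is algebraic on de Rham cohomology over $\mathcal Y$, by the regularity of the Gauss–Manin connection [14]. So $\hat F_g-\hat F_g'$ is a rational function of $(z,\Omega,P)$ over $\mathcal Y$. It vanishes on the fibers over the arc, which is Zariski dense in $\mathcal Y$, so it vanishes identically. Part (c) now follows from (B) and (4), and Theorem 1 is proved.

If the two amplitudes are known to agree on an open set, algebraicity is not needed in (c). Suppose $F_g=F_g'\circ\varphi$ for a local biholomorphism $\varphi$ of the cones which commutes with scaling. By the Baire argument above, we can choose an arc general for both sides, on which the components of $\Omega(z)$ and $\varphi(\Omega(z))$ satisfy no new linear relation. Then $\varphi=\zeta L$ on the arc, hence everywhere, and (B) applies directly.

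Let us now pass to the other side of the mirror, where only a holomorphic limit of the amplitudes is visible. Fix a Lagrangian $P\subset V$ and linear coordinates $Y^0,\dots,Y^h$ on $V/P$. Where $P$ is transverse to $\Lambda$ and $Y^0\neq0$, the ratios $t^i=Y^i/Y^0$ are flat coordinates on $\mathcal M$. The holomorphic limit consists of

$$\Phi_r(t)=(Y^0)^{2r-2}\hat F_r(\Omega,P)\quad(r\ge2),\qquad d\Phi_1=\alpha(\Omega,P)-b\,d\log Y^0,$$

together with the Yukawa couplings $\partial^3\Phi_0$ in the coordinates $t$, taken in the gauge $Y^0=1$.

The choice $P=\bar\Lambda(\Omega_0)$ gives the generating functions of the correlators at the base point $\Omega_0$. At a large complex structure limit, the choice $P=W_2$ from the weight filtration gives the functions which [2] identifies with the Gromov–Witten potentials of the mirror.

In such a limit there is no $\bar t$ left to vary, so the pole argument is not available. Nevertheless the conclusion survives, even if the classical terms are discarded.

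**Theorem 2.** *Let $M$ and $M'$ be as in Theorem 1, with $h=h'$. Take any holomorphic limits of algebraic solutions for them. Suppose that for one $g\ge1$ the difference $\Phi_g(t)-\Phi_g'(t)$ is a polynomial $q(t)$ on an open set of $\mathbb C^h$. Then $\chi(M)=\chi(M')$, and there is a nonzero constant $\lambda$ with $\lambda^{g-1}=1$ such that*

$$\partial^3\Phi_0'=\lambda^{-1}\partial^3\Phi_0,\qquad d\Phi_1'=d\Phi_1,\qquad\Phi_r'=\lambda^{r-1}\Phi_r\quad(2\le r\le g).$$

For the proof, let $\mathcal Z\subset\mathcal M\times\mathcal M'$ be the $h$-dimensional graph defined by $t=t'$. Put $\psi=\Phi_g$ if $g\ge2$. If $g=1$, put $\psi=\partial\Phi_1/\partial t^i$ for an index $i$ to be chosen. Because the solutions are algebraic, $t^1,\dots,t^h$ and $\psi$ are rational functions on $\mathcal B$. By hypothesis they lie in both $\mathbb K$ and $\mathbb K'$.

These $h+1$ functions are algebraically independent. To see this, change a frame in $\mathcal B$ by a symplectic transformation which is the identity on $\Lambda$. This leaves the restrictions of the $Y^I$ to $\Lambda$ unchanged, and with them the $t^i$. It shifts $S$ by an arbitrary symmetric matrix. For $g\ge2$ such a shift changes $\psi$, by (8). For $g=1$ it changes $\psi$ for some $i$, because $\alpha_I$ contains $\frac12{\rm tr}(C_IS)$, while $C\neq0$ and $C$ kills $E$.

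So (D) applies with $d=h$, and we may identify the two cones by $L$. The equations $t=t'$ read $Y^iY'^0=Y'^iY^0$. They hold on $\mathcal C$, hence on all of $V$. By unique factorization, $Y'^I=\mu Y^I$ for a constant $\mu$, and so $P'=P$. Put $\lambda=\mu^2$. Then $\partial^3\Phi_0'=\lambda^{-1}\partial^3\Phi_0$.

For $g\ge2$ the hypothesis becomes

$$\hat F_g(\Omega,P)-\lambda^{g-1}\hat F_g'(\Omega,P)=(Y^0)^{2-2g}\,q(t).$$

This holds on the flat section, and therefore on the whole frame bundle over $\mathcal Y$. Now change the frame by elements of the stabilizer of $P$. The left side is unchanged, while the $Y^I$ undergo an arbitrary linear substitution. The right side is thus a constant function of the $Y^I$. It is homogeneous of nonzero degree, so it is zero. Then (8) gives $\lambda^{g-1}=1$, and (B) gives the remaining assertions.

For $g=1$ the hypothesis becomes

$$\alpha-\alpha'=(b-b')\,d\log Y^0+dq(t).$$

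The same argument shows that the right side is a rational one-form on $\mathbb C^{h+1}$ invariant under $GL(h+1)$. Since $h\ge1$, such a form is zero. Contraction with $E$ gives $b=b'$, and then $dq=0$. This proves Theorem 2.

To state this in terms of curves, let $N$ and $N'$ be threefolds which obey mirror symmetry through genus $g$. By this I mean that their Gromov–Witten potentials up to genus $g$ converge deep in the Kähler cone, and are holomorphic limits of algebraic solutions for mirrors whose moduli spaces are not locally symmetric. Suppose that their second homologies are identified in such a way that the Kähler cones overlap and the genus $g$ invariants of nonzero degree agree.

Theorem 2 then applies. The constant $\lambda$ is positive, since both cubic intersection forms are positive on a common Kähler class. For $g\ge2$ it follows that $\lambda=1$. Hence *the Gromov–Witten invariants of $N$ and $N'$ agree in every genus below $g$, and so do their triple intersections and second Chern classes.* For $g=1$ the genus zero invariants and the triple intersections agree up to one common positive factor.

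The quintic satisfies the hypothesis in all genera by [5], the monodromy of its mirror being Zariski dense [16]. So no threefold in this class can share the genus $g$ Gromov–Witten invariants of the quintic, for a single $g\geq2$, without sharing all those of lower genus.

It is worth noting the limits of these results. One cannot go upwards, since $F_g$ is unaffected by the holomorphic ambiguity of $F_{g+1}$. Algebraicity cannot be dropped from Theorem 2, since a suitable local ambiguity makes $\Phi_g$ any holomorphic function we please.

Some condition on the moduli space is also necessary. There are families with $C\equiv0$, whose period domain is a ball [17]. For them the right side of (1) vanishes, and the amplitudes of different genera $g\geq2$ are unrelated. I have not settled the locally symmetric cases with $C\ne0$.

Finally, the map $L$ respects the rational structure up to scale, but I do not claim that it respects the integral lattices, or that $M$ and $M'$ are birational or derived equivalent. Equation (1) makes no reference to the lattice. Whatever the amplitudes know about it must therefore be contained in the holomorphic ambiguities, and it would be interesting to see whether the true ones determine it.
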